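# Logarithmic Entanglement Growth for Any Number of Quantum Machian Fractons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Machian mobility constraint generates entanglement indefinitely for any number of particles on a line. For the softened box kernel and generic product coherent states, every single-particle Rényi entropy of order $0<\alpha<1$ equals $\log t+O(\log\log t)$. The von Neumann entropy also grows logarithmically. For two particles its coefficient is exactly one, and we obtain the limiting entanglement spectrum in closed form. The growth comes from a steepening phase on a wave packet of fixed width. For the sharp box kernel, two particles disentangle periodically, whereas three or more generically become entangled without bound.

**Introduction.—** Fractons are excitations that cannot move on their own. They were found in lattice models [1,2], and their immobility was later traced to the conservation of multipole moments [3]. Constraints of this kind are now realized in tilted optical lattices [4]. Here we determine how fast such a constraint entangles particles in the continuum.

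Prakash, Goriely and Sondhi introduced a classical 'Machian' Hamiltonian in which a particle moves only when others are nearby [5]. Its trajectories split into clusters whose relative momenta diverge [5–7]. Ref. [6] explained this with an adiabatic approximation, in which the large momenta act as a potential that confines each cluster.

Less is known about the quantum model. Sadki, Prakash and Sondhi classified the two-body spectrum for compactly supported kernels using a Liouville transformation, and studied three particles numerically [8]. Sen, Hooley and Wald then found numerically that a pair keeps entangling at late times [9]. From a Gaussian ansatz of shrinking width they argued that $S\sim\log t$, with an undetermined coefficient, and they proposed that the effect extends to more particles. Logarithmic growth has been derived for certain quadratic Hamiltonians [10], but the Machian Hamiltonian is not quadratic.

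In this Letter, we prove logarithmic growth for every particle number $N$. We first turn the classical picture of Ref. [6] into exact solutions of the $N$-body Schrödinger equation. These give lower bounds on the entanglement, which we match with upper bounds derived from dipole conservation. Finally we treat the sharp kernel, for which persistent growth requires a third particle. All proofs are given in the Supplemental Material.

**Model.—** We consider $N\ge2$ distinguishable particles on the infinite line, with $\hbar=1$ and

$$H=\frac12\sum_{i<j}(p_i-p_j)\,B(x_i-x_j)\,(p_i-p_j).\tag{1}$$

The operator is defined by its quadratic form. The inverse mass $B$ is one of the two kernels used in Ref. [9]: the sharp box $B_a(x)=\Theta(a-|x|)$, or the softened box

$$B_{a,\eta}(x)=\frac{\tanh\eta(x+a)-\tanh\eta(x-a)}2=\frac{\sinh2\eta a}{\cosh2\eta x+\cosh2\eta a}.\tag{2}$$

For the softened box we measure length in units of $(2\eta)^{-1}$ and time in units of $(8\eta^2\sinh2\eta a)^{-1}$. Then $B=(2\cosh x+\beta)^{-1}$ with $\beta=2\cosh2\eta a$.

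The initial state is a normalized product of coherent states,

$$\Psi_0\propto\prod_{j=1}^N\exp\Big[-\frac{(x_j-c_j)^2}{2\sigma^2}+ik_jx_j\Big].\tag{3}$$

It factorizes into a stationary Gaussian in the center of mass $X=N^{-1}\sum_jx_j$ and a relative wave function $\psi_0$, which evolves into $\psi_t$. We call a property *generic* if, for any $\sigma>0$ and any centers $c_j$, it holds for all momenta $(k_1,\dots,k_N)$ outside a closed set of measure zero. Estimates refer to large $t$. The positive constants $C,c$ are independent of $t$, but may depend on all other parameters.

**Dynamical properties.—** We start with the softened box. Split the particles into two nonempty clusters $\mathsf C$ and $\bar{\mathsf C}$. Let $R$ be the mean position of $\mathsf C$ minus that of $\bar{\mathsf C}$. Let $\xi_j$ be the position of particle $j$ relative to the mean of its own cluster. A *chirped packet* is a relative wave function

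$$\Phi_t=f(u,\xi)\,e^{i[tF(u)+G(u)\log t]},\qquad u=R-2\log t.\tag{4}$$

Here $f$ is square integrable and vanishes unless $u$ lies in a compact interval. The functions $F$ and $G$ are real and smooth, and $F''\neq0$ on that interval. Such a packet keeps its shape while the clusters drift apart, and its local momentum $tF'(u)$ fans out linearly in time.

Let $\mathcal K$ be the closed span of all states $\Omega$ for which $\|e^{-iHt}\Omega-\Phi_t\|\to0$ for some chirped packet. The *two-cluster weight* $w\in[0,1]$ is the squared norm of the projection of $\psi_0$ onto $\mathcal K$.

**Theorem 1.** *For the softened box, every $N\ge2$ and the states (3), the following hold.*

*(a) For every positive integer $n$, $\langle x_j^{2n}\rangle\le C(\log t)^{2n}$ and $\langle p_j^{2n}\rangle\le Ct^{2n}$.*

*(b) Generically, $w>0$.*

*(c) Take any state (3), and give the particles of $\mathsf C$ an additional momentum $K$ and displacement $2\log K$. Then $w\to1$ as $K\to\infty$.*

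*(d) For $N=2$, every state has $w=1$. Moreover, there are $f_\pm\in L^2(\mathbb R)$ such that, in norm,*

$$\psi_t(R)=f_{\operatorname{sgn}R}(u)\,e^{ite^u/2}+o(1),\qquad R=x_1-x_2,\quad u=|R|-2\log t.\tag{5}$$

Equation (5) corrects the late-time picture of Ref. [9]. The boundary peak does not narrow indefinitely. It converges to a fixed profile, which drifts outward as $\eta^{-1}\log t$ in the original units. The entanglement must therefore come from the phase. In this respect the mechanism resembles dephasing in many-body localized systems [11].

**Entanglement.—** Let $A$ be any nonempty proper subset of the particles, and put $m=\min(|A|,N-|A|)$. Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of its reduced density matrix $\rho_A$. The von Neumann and Rényi entropies are

$$S=-\sum_i\lambda_i\log\lambda_i,\qquad S_\alpha=\frac1{1-\alpha}\log\sum_i\lambda_i^\alpha .\tag{6}$$

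In particular, $S_{1/2}$ is the logarithmic negativity.

**Theorem 2.** *For the softened box, every $N\ge2$, every state (3) and every $A$,*

$$w\le\liminf_{t\to\infty}\frac{S}{\log t}\le\limsup_{t\to\infty}\frac{S}{\log t}\le w+m(1-w).\tag{7}$$

*If $w>0$, then for every $0<\alpha<1$,*

$$\log t-C\le S_\alpha\le m\,(\log t+\log\log t)+C.\tag{8}$$

Together with Theorem 1, this has three consequences. First, for generic states the von Neumann entropy of every bipartition lies between two positive multiples of $\log t$, and each single particle obeys

$$S_\alpha=\log t+O(\log\log t),\qquad0<\alpha<1.\tag{9}$$

The coefficient is independent of $N$, $a$, $\eta$ and the state. Second, for every $N$ there are open sets of product states on which both bounds in (7) are arbitrarily close to one, for all bipartitions at once. Third, for two particles, $S/\log t\to1$ for every state (3).

For a pair we can resolve the whole spectrum. Let $\varrho_{\rm cm}(X)$ be the probability density of the center of mass. Let $\mathcal E$ be the energy multiplied by the final sign of $x_1-x_2$. Its density $\varrho$ is given by $\varrho(\pm E)\,dE=|f_\pm(u)|^2du$ with $E=e^u/2$.

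**Theorem 3.** *For the softened box and $N=2$, draw an eigenvalue $\lambda_i$ with probability $\lambda_i$. Then, in distribution as $t\to\infty$,*

$$t\lambda_i\longrightarrow2\pi\,\varrho_{\rm cm}(X)\,\varrho(\mathcal E),\tag{10}$$

*where $X$ and $\mathcal E$ are independent, with densities $\varrho_{\rm cm}$ and $\varrho$.*

We now turn to the sharp box, in the original units. For $N=2$, the Hamiltonian vanishes outside the box and has the Neumann levels $\pi^2n^2/2a^2$, $n=0,1,\dots$, inside it [9]. Hence $e^{-iHt}=1$ at $t=4a^2/\pi$, and the entanglement returns to zero periodically. A third particle changes this, because it acts as a wall for the other two. Their energy then depends on its distance, and different distances dephase.

**Theorem 4.** *For the sharp box, let $N\ge3$ and $n=\min(m,\lfloor N/3\rfloor)$. For generic states (3) there is a $\delta>0$ such that $\sum_{i>\delta t^n}\lambda_i\ge\delta$ for all large $t$. Consequently,*

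$$S\ge c\log t,\qquad S_\alpha\ge n\log t-C\quad(0<\alpha<1).\tag{11}$$

*For $N=3$, the absolutely continuous spectrum of $H$ contains $[\pi^2/2a^2,\infty)$.*

For an equal bipartition, the Rényi coefficient in (11) is extensive in $N$. The last statement also bears on the numerical three-body transition of Ref. [8], which suggested a discrete spectrum for kernels with sufficiently sharp edges. For the box, discreteness can hold only below $\pi^2/2a^2$.

**Conclusion.—** We have shown that Machian fractons generate entanglement persistently at every particle number, apart from a pair with the sharp kernel. With the softened kernel the growth is logarithmic, and the single-particle Rényi coefficient is generically one. For both kernels the lower bounds come from a frozen density profile that carries an ever steeper phase.

Several questions remain open. For $N\ge3$ we have not shown that $w=1$, so the von Neumann coefficient is known only within the bounds (7). We have no matching upper bound for the sharp box. Our results also concern fixed $N$ on the line. At finite density on a ring, the classical softened model has been reported to relax to a liquid [12], and its quantum entanglement may behave differently.

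**Data Availability.—** This work is analytical, and no data were generated.

---

# SUPPLEMENTAL MATERIAL

## Growth of Positions and Momenta

Here we prove Theorem 1(a). Until the last section, $B=(2\cosh x+\beta)^{-1}$. For all real $x$ it satisfies

$$ce^{-|x|}\le B\le e^{-|x|},\qquad|B^{(n)}|\le C_nB,\qquad|B-e^{-x}|+|B'+e^{-x}|\le Ce^{-2x}.\tag{S1}$$

The center of mass is stationary, so we work on the relative space $\sum_jx_j=0$. For a pair $e=(i,j)$, put $B_e=B(x_i-x_j)$ and $D_e=\sqrt{B_e}\,(\partial_i-\partial_j)$. Then $H=\frac12\sum_eD_e^\dagger D_e$. A divergence-form operator with a smooth, bounded, positive definite coefficient matrix is essentially self-adjoint on $C_c^\infty$ [13], and this applies to $H$.

*Momenta.* We temporarily replace $B$ by $B+\epsilon$. The operator is then uniformly elliptic, so $\psi_t$ lies in every Sobolev space. The constants below involve only $\sup B$ and the bounds $|B^{(n)}|\le C_nB$, and are therefore uniform in $\epsilon\in(0,1]$.

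Let $\mathcal D_n$ consist of sums of products of at most $n$ fields $D_e$, with coefficients that are bounded together with all their derivatives. The operator $D_e^\dagger+D_e$ is multiplication by such a coefficient. For any constant vector field $\partial$,

$$[\partial,D_e]=(\partial\log\sqrt{B_e})D_e,\qquad[D_e,D_{e'}]=(D_e\log\sqrt{B_{e'}})D_{e'}-(D_{e'}\log\sqrt{B_e})D_e .$$

Thus $[\partial,\mathcal D_n]\subset\mathcal D_n$, and reordering a product of $n$ fields changes it by an element of $\mathcal D_{n-1}$.

Write $D_I$ for a product of $|I|$ fields, and put $\|\psi\|_n^2=\sum_{|I|\le n}\|D_I\psi\|^2$. Reordering shows that $(2H)^n-\sum_{|I|=n}D_I^\dagger D_I$ belongs to $\mathcal D_{2n-1}$. After integration by parts, its expectation value is bounded by $C\|\psi\|_n\|\psi\|_{n-1}$. By induction, $\|\psi\|_n$ is equivalent to the conserved norm $\|(1+H)^{n/2}\psi\|$.

For a multi-index $\gamma$, the commutator $[\partial^\gamma,H]$ is a sum of terms in $\mathcal D_2\,\partial^{\gamma'}$ with $|\gamma'|<|\gamma|$. Duhamel's formula gives

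$$\|\partial^\gamma\psi_t\|_n\le C\|\partial^\gamma\psi_0\|_n+C\sum_{|\gamma'|<|\gamma|}\int_0^t\|\partial^{\gamma'}\psi_s\|_{n+2}\,ds .$$

Induction on $|\gamma|$, for all $n$ at once, yields $\|\partial^\gamma\psi_t\|_n\le C(1+t)^{|\gamma|}$. As $\epsilon\to0$, the Hamiltonians converge on the core $C_c^\infty$, so the evolved states converge in norm. The bound on $\|\partial^\gamma\psi_t\|$ survives by lower semicontinuity.

*Positions.* Let $M(x)$ be the maximum of $R$ over all choices of $\mathsf C$. Single-particle clusters show that $M\ge\max_j|x_j|$. Let $\Sigma_l$ be the sum of the $l$ largest coordinates. Then $\Sigma_l\le Ml(N-l)/N$ for $0\le l\le N$, with equality at $l=n$, the size of the maximizing cluster. The gap below that cluster is therefore

$$2\Sigma_n-\Sigma_{n-1}-\Sigma_{n+1}\ge2M/N .$$

Almost everywhere, $D_eM$ vanishes unless the pair $e$ straddles this gap, in which case $|D_eM|\le2e^{-M/N}$. Hence $\kappa=\min(e^{M/N},\kappa_0)$ satisfies $|D_e\kappa|\le1$ for every cutoff $\kappa_0$. By energy conservation,

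$$\Big|\frac d{dt}\|\kappa\psi_t\|^2\Big|\le2\sum_e\|\kappa\psi_t\|\,\|D_e\psi_t\|\le C\|\kappa\psi_t\| .$$

Letting $\kappa_0\to\infty$ gives $\|e^{M/N}\psi_t\|\le C(1+t)$. The probability that $M>N\log t+s$ is thus at most $Ce^{-2s/N}$, which proves the position bound.

## Two-Cluster Operator Representation

In this section we expand $H$ at large cluster separation. Put $P=-i\partial_R$ and $\mu=|\mathsf C|^{-1}+|\bar{\mathsf C}|^{-1}$. For $i\in\mathsf C$ and $j\in\bar{\mathsf C}$,

$$x_i-x_j=R+\xi_{ij},\qquad p_i-p_j=\mu P+\pi_{ij},$$

where $\xi_{ij}=\xi_i-\xi_j$ and $\pi_{ij}$ is a momentum acting on $\xi$ only.

We make the unitary substitution $y=2e^{R/2}$, $\psi=(y/2)^{1/2}\phi$. With $p=-i\partial_y$, it gives $P=\frac y2p-\frac i4$ and $Pe^{-R}P=p^2+\frac3{4y^2}$. We then replace $B(R+\xi_{ij})$ by $e^{-R-\xi_{ij}}$. By (S1), the error and its first derivative are $O(y^{-4}e^{-2\xi_{ij}})$, while each factor of $P$ costs at most one power of $y$. Therefore

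$$H=H_{\rm int}+Wp^2+y^{-1}Jp+y^{-2}\mathcal R,\tag{S2}$$

$$W=\frac{\mu^2}2\sum_{i\in\mathsf C,\,j\in\bar{\mathsf C}}e^{-\xi_{ij}},\qquad J=\mu\sum_{i\in\mathsf C,\,j\in\bar{\mathsf C}}\big(\pi_{ij}e^{-\xi_{ij}}+e^{-\xi_{ij}}\pi_{ij}\big).$$

Here $H_{\rm int}$ contains the pairs within each cluster. The remainder $\mathcal R$ is a second-order differential operator whose coefficients are bounded by $Ce^{C|\xi|}$ for $y\ge1$.

*Bands.* The $\xi_j$ sum to zero in each cluster, so $W\to\infty$ as $|\xi|\to\infty$ and $\min W>0$. Since $H_{\rm int}$ is elliptic in $\xi$, the operators

$$h(k)=H_{\rm int}+k^2W,\qquad k>0,$$

have compact resolvent. Their forms are analytic in $k$ on a common domain. By the Rellich–Kato theorem [14], such a family has an orthonormal eigenbasis $\chi_n(k)$, with eigenvalues $\omega_n(k)$, all analytic on $k>0$. For $N=2$ there is no $\xi$, and the only band is $\omega=2k^2$.

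Each band satisfies $\omega'=2k\langle\chi,W\chi\rangle\ge ck$. Both $\omega'$ and $k\omega'$ are therefore unbounded, so the analytic functions $\omega''$ and $(k\omega')'$ have only isolated zeros. All bands increase with $k$, so only finitely many can meet a given band over a compact interval. Its crossings with non-identical bands are thus isolated as well. We call an open interval *regular* for $\omega$ if it avoids these zeros and crossings. The regular intervals cover almost all of $(0,\infty)$.

*Decay.* Let $\mathscr F$ be the space of smooth functions with $e^{s|\xi|}\partial^\gamma f\in L^2$ for all $s$ and $\gamma$. Suppose that $f$ lies in the form domain and that $(h(k)-z)f=f_1\in\mathscr F$, where $k,z$ may be complex and $\operatorname{Re}k^2>0$. We claim that $f\in\mathscr F$, with locally uniform bounds.

Following Agmon [15], take $\kappa=\min(e^{s|\xi|},\kappa_0)$. Expanding the quadratic form gives

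$$\operatorname{Re}\langle\kappa f,\kappa f_1\rangle\ge\big\langle\kappa f,\,(W\operatorname{Re}k^2-|z|-Cs^2)\,\kappa f\big\rangle .$$

The bracket exceeds one outside a ball, so $\|e^{s|\xi|}f\|\le C_s(\|f\|+\|e^{s|\xi|}f_1\|)$. Interior elliptic estimates on unit balls then control the derivatives. Their constants are polynomial in the coefficient bounds and the inverse ellipticity constant, and so grow at most exponentially in $|\xi|$. This proves the claim. By Cauchy's formula, each $\chi_n(k)$ is analytic with values in $\mathscr F$.

*First correction.* Within each finite set of identical bands, $kJ$ is represented by an analytic Hermitian matrix. By Rellich's theorem [14], we may choose the analytic basis so that this matrix is diagonal. Let $\chi$ be one basis vector, with band $\omega$ and real diagonal entry $\theta(k)$. On a regular interval, $(\theta-kJ)\chi$ is orthogonal to $\ker(h-\omega)$. The reduced resolvent therefore gives a solution $b(k)$ of

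$$(h-\omega)\,b=(\theta-kJ)\chi.\tag{S3}$$

By the decay estimate, $b$ is also analytic with values in $\mathscr F$.

## Exact Two-Cluster Solutions

Here we construct elements of $\mathcal K$. Fix a band and a smooth amplitude $g(k)$ with compact support in a regular interval. For $L\ge2$ and $t\ge0$, define

$$T=L+t,\qquad Y_t(k)=\frac Lk+\omega't,\qquad\tau_t(k)=\int_0^t\frac{ds}{Y_s}=\frac1{\omega'}\log\frac{Y_t}{Y_0}.$$

On the support of $g$ we have $2c_0T\le Y_t\le CT$ for some $c_0>0$. The $k$-derivatives of $Y_t$ are $O(T)$, and those of $\tau_t$ are $O(\log T)$. These bounds, and all those up to (S7), are uniform in $L$.

Let $\zeta(y)$ be smooth, vanish for $y\le1$, and equal one for $y\ge2$. Our trial state is $\phi_t=\zeta\,\mathcal I_t[v]$, where

$$\mathcal I_t[v]=\int\frac{dk}{\sqrt{2\pi}}\,e^{i(ky-L\log k-\omega t)}\,v(k,\xi),\qquad v=g\,e^{-i\theta\tau_t}\Big(\chi+\frac b{Y_t}\Big).\tag{S4}$$

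Both $\phi_t$ and $H\phi_t$ are square integrable. By essential self-adjointness, $\phi_t$ lies in the domain of $H$.

The $k$-derivative of the phase in (S4) is $y-Y_t$. For $y\le c_0T$, repeated integration by parts makes $\mathcal I_t[v]$ and its derivatives smaller than any power of $(T+|y|)^{-1}$, with all exponential weights in $\xi$. This region and the cutoff are therefore negligible.

For $y>c_0T$, a single integration by parts gives the identity

$$y^{-1}\mathcal I_t[v]=\mathcal I_t[v/Y_t]-iy^{-1}\mathcal I_t[\partial_k(v/Y_t)].\tag{S5}$$

We apply it to the amplitude $kJv$ in (S2). By Plancherel's theorem, the last term of (S5) has norm $O(T^{-2}\log T)$, and the term containing $\mathcal R$ has norm $O(T^{-2})$. Up to such errors,

$$H\phi_t=\mathcal I_t\Big[\Big(h+\frac{kJ}{Y_t}\Big)v\Big],\qquad i\partial_t\phi_t=\mathcal I_t\Big[\Big(\omega+\frac\theta{Y_t}\Big)v\Big].$$

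The two amplitudes agree at order $Y_t^0$ because $h\chi=\omega\chi$. They agree at order $Y_t^{-1}$ by (S3). Hence

$$\|(i\partial_t-H)\phi_t\|\le CT^{-2}\log T.\tag{S6}$$

This bound is integrable in $t$. As in Cook's method [16], the limit $\Omega=\lim_{t\to\infty}e^{iHt}\phi_t$ therefore exists, and

$$\|e^{-iHt}\Omega-\phi_t\|\le CT^{-1}\log T\qquad(t\ge0).\tag{S7}$$

Now fix $L$ and let $t\to\infty$. We evaluate (S4) by stationary phase, with phase $ky-\omega t$. The stationary point is nondegenerate and is given by $\omega'(k)=y/t=2e^{u/2}$. Derivatives of the amplitude grow only as powers of $\log t$. The error is thus $O(t^{-3/2}\log^Ct)$ on a range of $y$ of length $O(t)$, and the integral is negligible outside that range. In norm,

$$\phi_t=t^{-1/2}f_0(k,\xi)\,e^{it(k\omega'-\omega)}\,t^{-i\theta/\omega'}+o(1),$$

where $f_0$ is independent of $t$ and $|f_0|=|g\chi|\,|\omega''|^{-1/2}$. Multiplying by $(y/2)^{1/2}=t^{1/2}e^{u/4}$ gives the form (4), with

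$$F=k\omega'-\omega,\qquad G=-\frac\theta{\omega'},\qquad F'(u)=\frac{k\omega'}2,\qquad F''(u)=\frac{\omega'\,(k\omega')'}{4\omega''}\neq0 .$$

Thus $\Omega\in\mathcal K$, and $\|\Omega\|=\|g\|$.

## Two-Cluster Weight of Coherent States

In this section we prove the remaining parts of Theorem 1.

*Part (b).* Fix a nonzero $\Omega\in\mathcal K$. As a function of the momenta, $\langle\Omega,\psi_0\rangle$ is the Fourier transform of $\bar\Omega$ times a Gaussian. It is real analytic and does not vanish identically. Its zero set is therefore closed and has measure zero, and $w>0$ outside that set.

*Part (c).* Put $L=2K/\mu$. Up to a constant phase, the relative state is $e^{iLR/2}$ times a fixed function of $(R-2\log L,\xi)$. In the variable $y$ it reads $L^{-1/2}f(y/L,\xi)\,y^{iL}$, with $f\in L^2$ independent of $L$.

For smooth compactly supported $f$, its Fourier integral in $y$ has a single stationary point, at $y=L/k$. Up to a constant phase and an error $o(1)$ in norm, the Fourier transform is

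$$k^{-iL}\,k^{-1}f(1/k,\xi)\,\Theta(k).$$

The same holds for all $f\in L^2$ by density, since both maps are isometries.

Within any $\epsilon>0$, we can approximate $k^{-1}f(1/k,\xi)$ by a finite sum of terms $g(k)\chi(k,\xi)$ of the kind used in (S4). This sum is independent of $L$. By (S7) at $t=0$, each $\mathcal I_0[g\chi]$ lies within $O(L^{-1}\log L)$ of $\mathcal K$. The distance from $\psi_0$ to $\mathcal K$ is therefore at most $\epsilon+o(1)$, and $w\to1$.

*Part (d).* For $N=2$ we have $H=-\partial_R\,2B\,\partial_R$. As in Refs. [8,9], we now use the exact Liouville variables $y=\int_0^R(2B)^{-1/2}$ and $\phi=(2B)^{1/4}\psi$. They give

$$H=-\partial_y^2+V,\qquad V=\frac{B''}2-\frac{B'^2}{8B}=O\big((1+|y|)^{-2}\big).$$

There are no eigenvalues. Indeed, $H\ge0$, a zero mode would be constant in $R$, and solutions of positive energy behave as plane waves because $V$ is integrable. For bounded potentials with this decay, the wave operators are complete and there is no singular continuous spectrum [16, Thm. XIII.33]. Every state thus approaches a free solution $e^{it\partial_y^2}\phi_{\rm out}$. In norm, this solution equals [16, Thm. IX.31]

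$$(2it)^{-1/2}e^{iy^2/4t}\,\hat\phi_{\rm out}(y/2t)+o(1).$$

At large $|R|$ we have $|y|=\sqrt2\,e^{|R|/2}+y_*+O(e^{-|R|/2})$, with a constant $y_*$. Uniformly for bounded $u$,

$$\frac{y^2}{4t}=\frac{te^u}2+\frac{y_*e^{u/2}}{\sqrt2}+o(1),\qquad E=\Big(\frac y{2t}\Big)^2=\frac{e^u}2+o(1).$$

If $\hat\phi_{\rm out}$ is smooth and compactly supported in one open half-line, we obtain a chirped packet with $F=e^u/2$. Such states span a dense subspace, so $w=1$. The map $\hat\phi_{\rm out}\mapsto(f_+,f_-)$ is an isometry, so (5) extends to every state.

## Entanglement of Chirped Packets

Here we prove Theorem 2. We regard an $N$-particle wave function as an integral kernel between the coordinates of $A$ and those of its complement $\bar A$. We write $\|\cdot\|_{\rm op}$ for its operator norm, and put $Q(r)=\sum_{i>r}\lambda_i$.

*A single packet.* Multiply (4) by the center-of-mass factor, and remove the drift by translating the particles individually. This does not affect the entanglement. The result is

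$$\Phi_t=f(x)\,e^{itF_t(u)},\qquad F_t=F+\frac{\log t}t\,G,\qquad u=u_A+u_{\bar A}.$$

The linear forms $u_A$ and $u_{\bar A}$ are both nonzero, because every coordinate appears in $R$. At the price of an arbitrarily small error in norm, uniform in $t$, we may take $f\in C_c^\infty(\mathbb R^N)$.

We bound the operator norm by Hörmander's argument [17]. The reduced density matrix $\rho(x_A,x_A')$ of $\Phi_t$ is an integral over $x_{\bar A}$, with phase

$$t\,(u_A-u_A')\int_0^1F_t'\big(su_A+(1-s)u_A'+u_{\bar A}\big)\,ds .$$

The derivative of this $s$-integral with respect to $u_{\bar A}$ is bounded away from zero, since $F''$ has a fixed sign. Two integrations by parts give

$$|\rho(x_A,x_A')|\le C\,(1+t|u_A-u_A'|)^{-2}.\tag{S8}$$

The kernel has fixed compact support, so Schur's test yields

$$\|\Phi_t\|_{\rm op}\le Ct^{-1/2}.\tag{S9}$$

Conversely, $\Phi_t$ lies within any $\epsilon>0$ of a state of Schmidt rank at most $C_\epsilon t$. To see this, multiply $e^{itF_t(u)}$ by a smooth cutoff that equals one on the support of $f$, and expand it in a Fourier series in $u$. By integration by parts, the modes with index larger than $Ct$ in modulus sum to $o(1)$ uniformly. Each remaining mode factorizes between $A$ and $\bar A$. Finally, approximate $f$ in norm by a finite sum of products.

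*Lower bounds.* Split the Schmidt expansion of the state $\Psi_t$ after $r$ terms. For any $\Phi$,

$$|\langle\Phi,\Psi_t\rangle|\le\sqrt r\,\|\Phi\|_{\rm op}+\|\Phi\|\sqrt{Q(r)}.\tag{S10}$$

The evolved projection of $\Psi_0$ onto $\mathcal K$ has norm $\sqrt w$ and overlap $w$ with $\Psi_t$. For large $t$, it lies within $\epsilon$ of a finite sum $\Phi$ of smooth chirped packets. Equations (S9) and (S10) give

$$w-\epsilon\le C_\epsilon\sqrt{r/t}+(\sqrt w+\epsilon)\sqrt{Q(r)} .$$

For every $w'<w$ there is therefore a $\delta>0$ such that $Q(\delta t)\ge w'$ for large $t$. Since $\lambda_i\le1/i$, we also have

$$S\ge Q(r)\log r,\qquad\sum_i\lambda_i^\alpha\ge r^{1-\alpha}Q(r).\tag{S11}$$

Taking $r=\delta t$ proves the lower bounds in (7) and (8).

*Upper bounds.* By symmetry we may assume $|A|=m$. Put $\Lambda=t\log t$ and $l^2=t^{-1}\log t$, and define number operators by $2n_j+1=x_j^2/l^2+l^2p_j^2$. For integer $s\ge1$ we use the standard oscillator inequality $(x^2+p^2)^s\le C_s(x^{2s}+p^{2s})$. With Theorem 1(a), it gives $\langle n_j^s\rangle\le C_s\Lambda^s$.

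Let $\rho_{\mathbf n}$ be the diagonal elements of $\rho_A$ in the number basis, and choose $s$ with $s\alpha/(1-\alpha)>m$. Concavity and Hölder's inequality give

$$\sum_i\lambda_i^\alpha\le\sum_{\mathbf n}\rho_{\mathbf n}^\alpha\le\Big[\sum_{\mathbf n}\rho_{\mathbf n}\Big(1+\frac{|\mathbf n|}\Lambda\Big)^s\Big]^\alpha\Big[\sum_{\mathbf n}\Big(1+\frac{|\mathbf n|}\Lambda\Big)^{-\frac{s\alpha}{1-\alpha}}\Big]^{1-\alpha}\le C\Lambda^{m(1-\alpha)}.\tag{S12}$$

This is the upper bound in (8), and it holds for any $w$.

For the von Neumann entropy, write

$$\frac S{\log t}=\int_0^\infty\mathcal W(z)\,dz,\qquad\mathcal W(z)=\sum_{\lambda_i<t^{-z}}\lambda_i\le1 .$$

The number $\sqrt{Q(r)}$ is the distance from $\Psi_t$ to the vectors of Schmidt rank at most $r$. The rank estimate above therefore gives $\limsup Q(\Lambda)\le1-w$. Since $\mathcal W(z)\le Q(\Lambda)+\Lambda t^{-z}$, we obtain $\limsup\mathcal W(z)\le1-w$ for every $z>1$.

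Equation (S12) with $\alpha=\frac12$ gives $\mathcal W(z)\le Ct^{-z/2}\Lambda^{m/2}$. The integral over $z>m+\epsilon$ thus tends to zero for every $\epsilon>0$. Adding the ranges gives $\limsup S/\log t\le1+(m-1)(1-w)$, which completes (7).

## Entanglement Spectrum of a Pair

Here we prove Theorem 3 by a Szegő-type moment calculation. Consider first one packet $f(x_1,x_2)e^{itF(x_1-x_2)}$, with $f\in C_c^\infty$ and $F=e^u/2$. As $t\to\infty$,

$$\rho(x_1,x_1-s/t)\to\Gamma_{x_1}(s)=\int dx_2\,|f|^2e^{isF'(x_1-x_2)} .$$

The Fourier transform of $\Gamma_{x_1}$, evaluated at the frequency $F'(x_1-x_2)$, is $Z=2\pi|f|^2/F''$.

In $\operatorname{Tr}\rho^n$ we rescale the $n-1$ consecutive coordinate differences by $t$. Equation (S8) justifies dominated convergence, and the limit is an $n$-fold convolution:

$$\sum_i\lambda_i(t\lambda_i)^{n-1}\to\int dx_1\,\Gamma_{x_1}^{*n}(0)=\int dx_1dx_2\,|f|^2Z^{n-1}.$$

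The numbers $t\lambda_i$ are bounded by (S9). Polynomial approximation therefore gives, for every $\varphi\in C_c^1(0,\infty)$,

$$\sum_i\lambda_i\,\varphi(t\lambda_i)\to\int dx_1dx_2\,|f|^2\varphi(Z).\tag{S13}$$

Two such packets that drift in opposite directions eventually have disjoint supports in both $x_1$ and $x_2$, so their contributions add.

It remains to remove the smoothness assumption and the error in (5). The derivative of $s\mapsto s^2\varphi(ts^2)$ is bounded by $Cs$, uniformly in $t>0$. Mirsky's inequality [18] states that the $\ell^2$ distance between the ordered singular values of two kernels is at most their $L^2$ distance. The left side of (S13) is thus Lipschitz on bounded sets of wave functions, uniformly in $t$. The same derivative bound makes the right side Lipschitz in $f$. Hence (S13) extends to the state (5).

For that state, $|f|^2=\varrho_{\rm cm}(X)|f_\pm(u)|^2$ and $F''=dE/du$. Thus $Z=2\pi\varrho_{\rm cm}(X)\varrho(\mathcal E)$. The limit is a probability measure on $(0,\infty)$, so (10) follows.

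## Boundary Matching for the Sharp Box

In this section we prove Theorem 4. The quadratic form is now

$$\mathfrak h(\psi,\psi)=\frac12\sum_{i<j}\int_{|x_i-x_j|<a}|(\partial_i-\partial_j)\psi|^2 ,$$

with no boundary condition imposed. For $N=2$ this is the Neumann problem of Ref. [9].

*Three particles.* Put $z=x_1-x_2$ and $\ell=2x_3-x_1-x_2-2a$, and consider $0<\ell<a$. In the interior region $|z|<\ell$, only the pair $(1,2)$ is coupled, and $H=-2\partial_z^2$. For $\ell<z<a$, the pair $(1,3)$ is coupled as well. In this wall region we use the coordinates $\ell$ and $s=z-\ell$, so that

$$H=-\tfrac12\big[4\partial_s^2+(4\partial_s-3\partial_\ell)^2\big].$$

The flux through $s=0$ is $2\partial_z\phi$ on the interior side and $(10\partial_s-6\partial_\ell)\phi$ on the wall side. For constant $q>0$, the wall operator annihilates $e^{iq\ell-\nu s}$ when $\nu=(3-6i)q/10$. The flux of this mode is $-3q\phi$. The opposite wall is obtained by exchanging particles 1 and 2.

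Define the following functions of $\ell$ and $t$:

$$E=\frac{\pi^2}{2\ell^2},\qquad q=-tE'=\frac{\pi^2t}{\ell^3},\qquad\nu=\frac{3-6i}{10}\,q,\qquad d=\frac2{3q}.$$

For $g\in C_c^\infty(0,a)$ we take the continuous trial state

$$\phi_t=t^{2i/3}e^{-iEt}g(\ell)\times\begin{cases}\cos\dfrac{\pi z}{2(\ell+d)},&|z|\le\ell,\\[2mm]\cos\dfrac{\pi\ell}{2(\ell+d)}\;e^{-\nu s}\zeta(s),&s=|z|-\ell>0.\end{cases}\tag{S14}$$

The smooth cutoff $\zeta$ now equals one near $s=0$ and keeps the support inside $|z|<a$. We claim that, for every $\psi$ in the form domain,

$$|\mathfrak h(\psi,\phi_t)-\langle\psi,i\partial_t\phi_t\rangle|\le Ct^{-3/2}\|(1+H)^{1/2}\psi\|.\tag{S15}$$

In the wall region the two coupled directions span the plane. The form norm therefore controls the $H^1$ norm of $\psi$ there, and hence the local $H^{1/2}$ norm of its trace on $s=0$. The traces from the two sides agree, because $\partial_z\psi\in L^2$ across this line. Integration by parts leaves three contributions to (S15).

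(i) In the interior, $H$ multiplies $\phi_t$ by $\pi^2/[2(\ell+d)^2]=E-2/(3t)+O(t^{-2})$. This agrees with $i\partial_t\phi_t$ up to $O(t^{-2})$ in norm.

(ii) On $s=0$, the cosine equals $\pi d/2\ell+O(t^{-2})$. Both fluxes therefore equal $-(\pi/\ell)\,t^{2i/3}e^{-iEt}g$ to leading order. Their difference is $t^{-1}e^{-iEt}$ times a compactly supported function of $\ell$ that is bounded in $C^1$. Since $E'\ne0$, this difference is $O(t^{-1})$ in $L^2$ and $O(t^{-2})$ in $H^{-1}$. By interpolation, it is $O(t^{-3/2})$ in $H^{-1/2}$.

(iii) In the wall, the amplitude is $O(t^{-1})$, and the terms carrying two powers of $t$ cancel by the choice of $\nu$. Thus $(H-i\partial_t)\phi_t=e^{-iEt}\Delta$, with $|\Delta|+|\partial_\ell\Delta|\le Ce^{-cts}$. One integration by parts in $\ell$ gains a factor $t^{-1}$, and the norm of $e^{-cts}$ is $O(t^{-1/2})$.

This proves (S15). It follows that $(1+H)^{-1/2}e^{iHt}\phi_t$ converges as $t\to\infty$. The energy $\mathfrak h(\phi_t,\phi_t)$ is bounded. The inequality $\|v\|^2\le\|(1+H)^{1/2}v\|\,\|(1+H)^{-1/2}v\|$ then shows that $e^{iHt}\phi_t$ converges in norm to some $\Omega$. Hence

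$$e^{-iHt}\Omega=t^{2i/3}e^{-iE(\ell)t}\,g(\ell)\cos\Big(\frac{\pi z}{2\ell}\Big)\,\Theta(\ell-|z|)+o(1).\tag{S16}$$

Comparing the times $t$ and $t+t'$, and letting $t\to\infty$, gives

$$\langle\Omega,e^{-iHt'}\Omega\rangle\propto\int d\ell\;\ell\,|g(\ell)|^2e^{-iE(\ell)t'} .$$

The spectral measure of $\Omega$ is therefore absolutely continuous. As $g$ varies, its support covers $(\pi^2/2a^2,\infty)$, which proves the spectral statement.

*Any number of particles.* Choose $n=\min(m,\lfloor N/3\rfloor)$ disjoint triples, each containing a particle of $A$ and a particle of $\bar A$. Put each triple in the state (S14), multiplied by a smooth compactly supported function of its center of mass. Give each remaining particle a smooth compactly supported wave function. Place all these groups more than a distance $a$ apart.

On the support of this product, only pairs within a triple are coupled. Applying (S15) to each triple, with the other coordinates as parameters, gives the same estimate for the product. We thus obtain a normalized $N$-particle state $\Omega$ whose evolution approaches a product of $n$ packets (S16) and stationary factors.

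Each packet has $E''\ne0$, and $\ell$ involves all three of its coordinates. The proof of (S9) therefore applies to it, with $u=\ell$ and $F=-E$. After smoothing the profiles, the product has operator norm at most $Ct^{-n/2}$.

The analyticity argument used for Theorem 1(b) shows that $\langle\Omega,\Psi_0\rangle\ne0$ generically. Equation (S10) then gives $Q(\delta t^n)\ge\delta$ for some $\delta>0$ and all large $t$. Equation (11) follows from (S11).
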